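# How close to the ground state does slow cooling take a Lennard-Jones mixture? Rigorous bounds on the cooling-rate dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a binary Lennard-Jones mixture of $N$ particles whose heat bath is cooled linearly to zero temperature at rate $\gamma$. We prove that a cooling time polynomial in $N$ brings the enthalpy per particle close to that of the true ground state. For $e^{-N}\le\gamma\le N^{-1/\kappa}$, with $\kappa$ a constant, the residual enthalpy per particle is at most $(\ln 1/\gamma)^{-1/3+o(1)}$ at constant volume and $(\ln 1/\gamma)^{-1/6+o(1)}$ at constant pressure. The constants do not depend on $N$, and nothing is assumed about the structure of the ground state. We also construct mixtures that attain the exponent $1/3$. Thus, at constant volume, the worst-case cooling-rate dependence of pair-potential mixtures is logarithmic, and no power law bounds it.

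## I. Introduction

A liquid cooled at a finite rate eventually fails to keep up with its bath, and the resulting solid remembers the rate. Vollmayr, Kob and Binder [1] measured this memory in the Kob–Andersen mixture [2] over four decades of $\gamma$. The final enthalpy was fitted equally well by

$$H_f^0+a_1\gamma^{a_2}\qquad\text{and}\qquad H_f^0+b_1(-\log\gamma)^{b_2},$$

and they argued that the asymptotic regime lies at still slower rates. Later simulations reached $\gamma\approx3\times10^{-8}$, where one sample began to demix [3]. Logarithmic laws are suggested by the arguments of Huse and Fisher for disordered systems [4] and by droplet pictures of the glass transition [5], but these arguments are heuristic.

Rigorous annealing theory [6], including its version with inertia [7], treats a fixed landscape. Its time scale is exponential in the depth of the deepest trap, which can grow with $N$. Ergodicity is known for Lennard-Jones forces at fixed $N$ and temperature [8]. For lattice systems with bounded interactions, sweeping an interface through a block gives barriers of surface order [9], and related ideas limit the lifetime of thermal memories [10]. We know of no earlier bound on the cooling-rate dependence of a dense particle system that applies to times polynomial in $N$.

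In this paper we prove such a bound for the potential used in Ref. [1], and show that at constant volume its exponent is optimal within a natural class of potentials. We borrow two ideas. A slowly mixing dynamics becomes locally stationary because it can produce only a limited amount of entropy [11,12], and local stationarity can be exploited through canonical paths [13]. Three further difficulties arise for particles. The potential is unbounded, so compressed regions can block transport. Both species are conserved. Finally, the bath acts only on the momenta.

Section II defines the model. Section III treats first the cooling process and then the final state. Section IV summarizes the results and their limits.

## II. Model and Details of the Cooling

We consider $N$ particles of unit mass and of types A and B in a periodic cube of volume $V=L^3$. The potential energy $U$ is a sum over pairs and periodic images. Each pair potential $\phi$ is continuous and piecewise $C^2$, vanishes for $r\ge R-1$, and obeys

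$$|r\phi'+12ar^{-12}|\le C_0r^{-6},\qquad r^2\phi''\le156\,ar^{-12}+C_0r^{-6}\qquad(0<r\le R+1).\tag{1}$$

Here $R\ge3$, and $a>0$ depends on the two types. The second inequality is meant in the sense of distributions, so $\phi'$ may jump downwards. The truncated and shifted potentials of Refs. [1,2] satisfy (1).

Let $U_0(V)$ be the minimum of $U$. At constant volume, $V/N$ is fixed, the coordinates $q$ are the positions $x$, and $\mathcal H=U-U_0$. At constant pressure $p>0$ we use Andersen's piston [14]. Then $q=(s,V)$ with $x=V^{1/3}s$, and $\mathcal H$ is $U+pV$ minus its minimum. In both cases $H$ is $\mathcal H$ plus the kinetic energy. The configurational Gibbs weight at $T=1/\beta$ is $\pi=e^{-\beta\mathcal H}$ or $\pi=V^Ne^{-\beta\mathcal H}$, respectively.

The system starts in equilibrium at $T_0=1/\beta_0$, and the bath temperature is $T(t)=T_0-\gamma t$. At the times of a Poisson process of rate $\nu$, all momenta $P$, including that of the piston, are redrawn from the Maxwell distribution at $T(t)$. Between these collisions the motion is Hamiltonian. The forces are locally of bounded variation, so this flow exists almost everywhere and preserves phase volume [15]. In Ref. [1] the collisions were equally spaced and time was discretized.

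At $T=0$ the configuration is relaxed along any continuous path on which $\mathcal H$ does not increase. The residual enthalpy per particle is

$$\delta H(\gamma)=N^{-1}\,\mathbb E\,\mathcal H(\text{final configuration}).$$

Positive constants $c,C$ may depend on the constants in (1), the density or pressure, the piston mass, $T_0$ and $\nu$. They never depend on $N$, $\gamma$ or the composition. Throughout, $N$ is sufficiently large.

## III. Results

For a small constant $\kappa>0$, fixed below, put

$$\lambda=\min\{\kappa\ln(1/\gamma),\,N\},\qquad T_*=(\lambda\ln\lambda)^{-1/3}.$$

We assume $\gamma\le N^{-1/\kappa}$, so that $\ln N\le\lambda\le N$.

### A. Finite Temperatures

Divide the cooling from $T_0$ to $T_*$ into equal time windows of length between $\gamma^{-1/2}$ and $2\gamma^{-1/2}$.

**Theorem 1.** *In a window ending at temperature $T$, the time average of $\mathbb EH/N$ is at most $CT\ln\lambda$ at constant volume, and at most $C(T\ln\lambda)^{1/2}$ at constant pressure.*

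The proof rests on a static inequality. It expresses that every configuration of high enthalpy can be improved by crossing a barrier of order $T\lambda$.

**Proposition.** *Fix $C_1$. There are constants $K,K',C_2,C$ with the following property for $\ln N\le\lambda\le N$ and $T_*\le T\le T_0$. Let $\epsilon=KT\ln\lambda$ at constant volume and $\epsilon=K'(T\ln\lambda)^{1/2}$ at constant pressure. Put $\mathcal B=\{\epsilon N\le\mathcal H\le C_1N\}$ and $\Omega=\{\mathcal H\le C_2N\}$. Then every smooth $f\ge0$ satisfies*

$$\int_{\mathcal B}f\pi\;\le\;Ce^{-\lambda}\int_\Omega f\pi+e^{C\lambda}\int_\Omega|\nabla f|\,\pi .\tag{2}$$

Parts 1–4 prove the Proposition, and part 5 deduces Theorem 1.

#### 1. Elementary moves

In parts 1–3 the volume is fixed, and all estimates are uniform for $V/N$ in a compact subset of $(0,\infty)$. Put

$$G=T\lambda,\qquad v=\lambda/\ln\lambda,\qquad \ell=\lambda^{1/3}(\ln\lambda)^{-2/3}.$$

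Then

$$v/\ell=\ell^2\ln\lambda=T_*\lambda\le G.\tag{3}$$

We choose constants $M,K_1,K_2,K$ in this order, each large in terms of the previous ones. In parts 1–3, $c$ and $C$ do not depend on $K_1,K_2,K$. If $\mathcal B$ is not empty, then $KG/v=\epsilon\le C_1$. We may therefore assume that every multiple of $K_2G$ occurring below is less than $v$.

*Packing estimates.* Divide the box into cubic cells of side between 1 and 2. Write $j\sim i$ if $r_{ij}<R$, and let $n_i$ be the number of such neighbors. Put

$$r_i=\min(1,\min_jr_{ij}),\qquad \Sigma_i=\sum_{j\sim i}r_{ij}^{-12}.$$

The balls of radius $r_i/2$ around the particles are disjoint. Hence, for a cell containing $n$ particles and for any particle $i$, respectively,

$$\sum_{i\in\rm cell}r_i^{-12}\ge cn^5,\qquad\sum_{j:\,r_j\ge r_i}r_{ij}^{-12}\le Cr_i^{-12}.\tag{4}$$

By (1), $\phi\ge\frac a2r^{-12}-C$ for $r\le R$, so (4) gives

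$$U\ge c\sum_ir_i^{-12}-CN.\tag{5}$$

A grid configuration shows that $U_0\le CN$. Thus on $\Omega$ we have $\sum_ir_i^{-12}\le CN$ and $|\nabla U|\le CN^{13/12}$.

*Local energy.* For a cell center $y$, with $\langle z\rangle=(1+|z|^2)^{1/2}$, define

$$\omega(z)=\sum_{k\in\mathbb Z^3}e^{-\langle z-y+Lk\rangle},\qquad\omega_i=\omega(x_i),\qquad\mathcal E_y=\sum_i\omega_ir_i^{-12}.$$

The first three derivatives of $\omega$ are bounded by $C\omega$. The values of $\mathcal E_y$ in adjacent cells differ by a bounded factor, and their average over $y$ is at most $C$. From (4) and Hölder's inequality,

$$\sum_i\omega_i\Sigma_i\le C\mathcal E_y,\qquad\sum_i\omega_i(1+n_i)\le C\mathcal E_y^{2/5}.\tag{6}$$

*Parking.* Every cell with $\mathcal E_y\le C$ contains a *parking site*: a point at distance at least $c$ from all particles and at least $1/4$ from the cell boundary. A particle placed there has bounded energy, whichever other parking sites are occupied.

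Call particle $i$ *hot* if $r_i^{-12}\ge M(1+n_i)$. For large $M$,

$$\text{parking a hot particle lowers }U\text{ by at least }c\Sigma_i\ge1.\tag{7}$$

In particular a ground state has no hot particle. Its smallest $r_i$ obeys $r^{-12}\le M(1+Cr^{-3})$, so its particles are separated by a constant distance.

*Transport.* Suppose that all particles near a route have $r_j\ge r$. A particle can follow the route, making detours around the disjoint balls of radius $r/3$ centered at the others. Its interaction energy then stays below $Cr^{-12}$ in absolute value.

*Escapes.* Choose $h\asymp\lambda^{-2}$ with $L/h$ an integer, and put $h'=h/N^2$. A *hop* moves one particle continuously while the others are fixed. An *escape* from $x$ is a sequence of hops during which $U\le U(x)+CK_2G$, and which ends with $U\le U(x)-K_1G$. It must be of one of two kinds:

- (a) It is a single hop with displacement in $h'\mathbb Z^3$.
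- (b) It has at most $Cv$ hops with displacements in $h\mathbb Z^3$. Each ends farther than $2h$ from all other particles. All starting and end points lie in five balls of radius $\lambda^2$ around cell centers.

In (b), destinations are rounded so that the displacement lies in $h\mathbb Z^3$. For well-separated destinations this changes $U$ by $O(hv)=O(1)$ in total.

**Lemma.** *Inequality (2) holds for any measurable subset of $\mathcal B$ whose points have escapes.*

*Proof.* Work on one coset of $h'\mathbb Z^{3N}$ and choose an escape for each point. We count the starting points that can lead to a given configuration after a hop. For kind (a) there are at most $N^C$. For kind (b), specify the five balls and, for each earlier hop, its displacement and the cube of side $h$ in which it ended. That cube identifies the moved particle, so the hops can be undone. The count is therefore at most $N^C\lambda^{Cv}\le e^{C\lambda}$.

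Replace each hop by a self-avoiding lattice path within distance $Ch'$ of it. This changes $U$ by at most 1. A lattice edge is used at most $N^Ce^{C\lambda}$ times, because the displacement made so far determines where the current hop began. Now multiply

$$f(x)\le f(\text{end})+\int_{\rm path}|\nabla f|$$

by $\pi(x)$. This weight is at most $e^{-K_1\lambda}\pi(\text{end})$, and at most $e^{CK_2\lambda}$ times $\pi$ anywhere on the path. Sum over $x$, integrate over cosets, and take $K_1$ large. ∎

#### 2. Overcompressed regions

Suppose that $x\in\mathcal B$ and $\max_y\mathcal E_y>K_2G$. By averaging, there is a cube of about $cK_2G$ cells over which the sum of the $\mathcal E_y$ is at most a constant times the number of cells, and hence at most $K_2G$. At least half of its cells contain parking sites.

Walk from this cube to the first cell $y$ with $\mathcal E:=\mathcal E_y>K_2G$. Then $\mathcal E\le CK_2G$, and particles near the cube or the walk have $r_i^{-12}\le CK_2G$. Transport from the vicinity of $y$ to the parking sites thus costs at most $CK_2G$.

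Call a hot particle *flat* if for some unit vector $e$

$$\sum_{j\sim i}a_{ij}r_{ij}^{-14}(e\cdot\hat r_{ij})^2\le\frac1{28}\sum_{j\sim i}a_{ij}r_{ij}^{-14}.\tag{8}$$

A hot particle that is not flat satisfies, for every $e$,

$$\sum_{j\sim i}a_{ij}r_{ij}^{-12}(e\cdot\hat r_{ij})^2\ge cr_i^{-12}.$$

Consider the collective flow $\dot x_i=\nabla\omega(x_i)$. By (1) and Taylor's formula,

$$\dot U=-6\sum_i\sum_{j\sim i}a_{ij}r_{ij}^{-12}\,\hat r_{ij}\cdot\nabla^2\omega(x_i)\hat r_{ij}+O\Big(\sum_i\omega_i\sum_{j\sim i}r_{ij}^{-11}\Big).$$

The error is $O(\mathcal E^{19/20})$ by (6) and Hölder's inequality. Each term $g=e^{-\langle z\rangle}$ of $\omega$ obeys

$$\hat r\cdot\nabla^2g\,\hat r\ge g\,[(\hat r\cdot\hat z)^2-2/\langle z\rangle].$$

The negative part contributes at most $C\sum_i\omega_ir_i^{-12}/\langle x_i-y\rangle$ to $\dot U$, by (4). Particles that are not hot carry only $O(\mathcal E^{2/5})$ of $\mathcal E$, by (6). Consequently, for a large constant $R_1$,

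$$\dot U\le-c\mathcal E+C(\mathcal E_{\rm flat}+\mathcal E_{\rm near}).$$

Here $\mathcal E_{\rm flat}$ and $\mathcal E_{\rm near}$ are the parts of $\mathcal E$ due to flat particles and to particles within distance $R_1$ of $y$. One of three cases must occur.

*Case 1: $\dot U\le-c\mathcal E$.* During a unit time of the flow, all $r_{ij}$ and $\omega_i$ change by bounded factors. For neighbors, $|\dot r_{ij}|,|\ddot r_{ij}|\le C\omega_ir_{ij}$. Hence $\ddot U\le C\mathcal E$ by (1) and (6). Over a constant time, $U$ therefore decreases by at least $cK_2G$.

The logarithm of the Jacobian is at most $C\sum_i\omega_i\le\lambda$ in absolute value, and the speed is at most $C\sqrt N$. Integrate $\nabla f$ along the flow, change variables, and sum over the $O(N)$ choices of $y$. For large $K_2$ this gives (2) for all configurations in this case.

*Case 2: $\mathcal E_{\rm flat}\ge c\mathcal E$.* For a flat particle, the second derivative of $U$ in the direction $e$ is at most

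$$\sum_{j\sim i}\Big\{12a_{ij}r_{ij}^{-14}\big[14(e\cdot\hat r_{ij})^2-1\big]+Cr_{ij}^{-8}\Big\}\le-cr_i^{-14},$$

by (1), (8) and hotness. This remains true, for a small constant $\theta$, if $e$ is turned by an angle $\theta$ and each particle $k$ is displaced by at most $\theta r_k$.

Choose a lattice vector $\xi$ close to $\theta r_ie$ with $|\xi|\le\theta r_i$. By concavity, one of the displacements $\pm\xi$ lowers $U$ monotonically by at least $cr_i^{-12}$. This can be done for several flat particles in succession.

If some flat particle has $r_i^{-12}\ge K_2G$, it gives an escape of kind (a). Otherwise all flat particles have $r_i\gg h$. Those farther than $\lambda^2$ from $y$ contribute less than 1 to $\mathcal E$. At most $K_2G$ of the others suffice to gain $cK_2G\ge K_1G$, which is an escape of kind (b).

*Case 3: $\mathcal E_{\rm near}\ge c\mathcal E$.* Park, one at a time, any currently hot particle in the ball of radius $R_1+1$ around $y$, using sites outside this ball. Stop when the gain reaches $K_1G$. By (7) there are enough sites.

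Suppose the hot particles ran out first. Consider the sum of $r_{ij}^{-12}$ over pairs in the ball with $r_{ij}<1$. Initially it is at least $c\mathcal E$. At the end it is $O(\mathcal E^{2/5})$, since there are only $O(\mathcal E^{1/5})$ particles nearby and none in the ball is hot. By (7) the gain would then be at least $c\mathcal E>K_1G$, a contradiction. So $x$ has an escape.

#### 3. Replacing a region by a piece of the ground state

Now let $x\in\mathcal B$ have $\mathcal E_y\le K_2G$ everywhere. Transport anywhere in the box then costs at most $CK_2G$. Let $x^*$ be a ground state. We replace part of $x$ by the same part of $x^*$, keeping both particle numbers nearly balanced at every stage.

*Choice of the region.* Divide the box into columns between $\ell$ and $2\ell$ cells wide, and divide the columns into slices one cell thick. Number the slices column by column so that consecutive slices are adjacent, and represent slice $k$ by the interval $[k-1,k]$.

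On this interval let $d\in\mathbb R^3$ record three quantities: the number of A particles in the slice, the number of B particles, and the sum of the site energies $\frac12\sum_j\phi(r_{ij})$. Each is taken for $x$ minus its value for $x^*$. Thus $\int d=(0,0,U-U_0)$.

We use the Hobby–Rice theorem [16]. Given four integrable functions on an interval, it can be cut at no more than four points, and the pieces sorted into two sets, so that each set carries half of each integral. The same holds for several intervals laid end to end.

Apply this to the components of $d$ and the constant 1. If the original set has at most four intervals, so does one of its halves. Repeated halving therefore gives a union $I$ of at most four intervals with

$$v/\ell^2\le|I|\le2v/\ell^2,\qquad\int_Id=(0,0,\Delta_I),\qquad\Delta_I\ge c\epsilon v=cKG.$$

Let $\mathcal W$ be the union of the slices meeting $I$. Its $\ell$-neighborhood has volume $O(v)=o(N)$. By averaging, some cube of volume $O(v)$ contains at least $v$ parking sites out of range of that neighborhood.

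*Cleaning.* Park the hot particles of the $\ell$-neighborhood one at a time. If the gain reaches $K_1G$, we have an escape. Otherwise we obtain a configuration $x'$ with no hot particle there. By (7), its function $d'$ satisfies $|\int_I(d'-d)|\le CK_1G$.

Let $X_k$ be the largest $r_i^{-12}$ within distance $\ell-kR$ of $\mathcal W$. Then $X_0\le C\lambda$ and $X_{k+1}\le M(1+CX_k^{1/4})$. After $O(\ln\ln\lambda)$ iterations $X_k\le C$. So the particles within distance $\ell/2$ of $\mathcal W$ are separated by a constant, and $|d'|\le C\ell^2$ on $I$.

*Order of replacement.* Halve $I$ recursively, now with respect to $d'$ and 1, until the parts have length at most 1. List the parts in the order of this binary tree, and let $J_k$ be the union of the first $k$. Then

$$\int_{J_k}d'=\frac{|J_k|}{|I|}\int_Id'.\tag{9}$$

The endpoints of $J_k$ are among those of $I$ and the cuts made at the ancestors of part $k$. There are only $O(\ln\lambda)$ of them.

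Let $\mathcal S_k$ be the union of the slices whose intervals lie in $J_k$. By (3):

- the boundary of $\mathcal S_k$ has area $O(\ell|I|+\ell^2\ln\lambda)=O(G)$;
- $\mathcal S_k\setminus\mathcal S_{k-1}$ has volume $O(G)$;
- the sum of $d'$ over $\mathcal S_k$ differs from (9) by $O(G)$.

*Replacement.* At stage $k$, the *targets* are the positions of $x^*$ in $\mathcal S_k$ at distance at least 1 from its complement. First park the particles of $x'$ in $\mathcal S_k\setminus\mathcal S_{k-1}$. Then fill as many vacant targets as possible with particles of the right type parked during the replacement.

For each type, the number still waiting minus the number of vacant targets is $O(K_1G)$ by (9), and one of these two numbers is zero. Hence there are always enough parking sites.

Between hops, the configuration differs by $O(K_1G)$ particles, each of bounded interaction energy, from the one that equals $x'$ outside $\mathcal S_k$ and occupies all targets. The energy of the latter is $U(x')$ minus the third component of (9), up to a boundary term $O(G)$. Thus between hops

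$$U\le U(x)-\frac{|J_k|}{|I|}\,cKG+CK_1G.$$

There are $O(v)$ hops. For large $K$ the final gain exceeds $K_1G$, so this is an escape. Together with the Lemma and part 2, this proves the Proposition at constant volume.

#### 4. Constant pressure

Applied to a periodic supercell if necessary, (4) and (5) give $U\ge cN^5V^{-4}-CN$. Hence $V\asymp N$ on $\Omega$. Put $\epsilon_0=KT\ln\lambda$, so that $\epsilon_0\ge N^{-1/3}$. The part of $\mathcal B$ with $U\ge U_0(V)+\epsilon_0N$ satisfies (2), by integrating the constant-volume result over $V$.

For the rest we need approximate convexity. If $V=\theta V_1+(1-\theta)V_2$, where $\theta=2^{-j}$ and $V_1,V_2\asymp N$, then

$$U_0(V)\le\theta U_0(V_1)+(1-\theta)U_0(V_2)+CN^{2/3}.\tag{10}$$

To prove this, take ground states in the two cubes. Cut each cube into a bounded number of convex pieces and translate them to form a box of cross-section $L\times L$. Two applications of the elementary dissection of one rectangle into another achieve this.

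Repeated halving, as in part 3, gives in each box at most four slabs that carry the fraction $\theta$ of the volume. They also carry this fraction of the site energies and of both particle numbers, up to $O(L^2)$. Stack these slabs of the first box with the complementary slabs of the second. Delete the particles within distance 1 of a cut, and restore the particle numbers by deleting or parking $O(L^2)$ particles. Ground states are well separated, so the total error is $O(L^2)$. This proves (10).

Now let $(s,V)\in\mathcal B$ have $U<U_0(V)+\epsilon_0N$, and let $V_1$ be the volume of a minimizer of $\mathcal H$. Define

$$k(u)=\mathcal H\big(s,\,V+u(V-V_1)\big).$$

By (1) and (5), $k''\le C_3N$ for $|u|\le c$. Choose $\theta$ so that $u_1=\theta/(1-\theta)$ is of order $\epsilon$, with $u_1\le c$ and $C_3u_1\le\epsilon/4$. Apply (10) with $V_2=V+u_1(V-V_1)$. For large $K'$ this gives

$$k(u_1)-k(0)\ge u_1\epsilon N-C\epsilon_0N\ge u_1\epsilon N/2.$$

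Since $k(u)-C_3Nu^2/2$ is concave,

$$k(-u)\le k(0)-u\epsilon N/4\qquad(0\le u\le u_1).$$

Along this dilation the factor $V^N$ changes by at most $e^{CuN}$, while $\beta\epsilon$ is large. So $\pi$ never falls below its initial value, and at the end it has grown by at least $e^{c\beta\epsilon^2N}\ge e^{\lambda}$. The Jacobian is $1-u\ge1/2$. Integrating $\nabla f$ along the dilation gives (2) and completes the proof of the Proposition. ∎

#### 5. From the landscape to the dynamics

Divide the Liouville measure by $N^N$, and let $Z(\beta)=\int e^{-\beta H}$. The stability bound (5) and configurations near a grid show that $|\ln Z|\le CN$ at $\beta_0$ and at $\beta_0/2$. We first condition on the collision times and write $\mu_t$ for the phase-space density.

*Tails.* Fix a level $H_1$ and put

$$g_\beta=Z(\beta_0)^{-1}e^{-\beta_0H_1-\beta(H-H_1)}.$$

The flow and a collision at $\beta$ both preserve $g_\beta$, so neither increases $\int(\mu-g_\beta)_+$. Raising $\beta$ to $\beta'$ increases this integral by at most $\int_{H>H_1}(g_\beta-g_{\beta'})$. These increments telescope, and therefore

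$$\mu_t(H>H_1)\le\int_{H>H_1}g_{\beta_0}\le e^{CN-\beta_0H_1/2}.\tag{11}$$

Fix $C_1$ so large that the right side is at most $e^{-N}$ for $H_1=C_1N-1$.

*Entropy production.* Let $E(t)=\int H\mu_t$, $S=-\int\mu_t\ln\mu_t$ and $\Phi=\beta E-S$. Let $\mu_t'$ be the density that a collision at time $t$ would produce, and let $D(t)$ be the relative entropy of $\mu_{t-}$ with respect to $\mu_t'$. The flow conserves $E$ and $S$. By the chain rule for relative entropy, a collision lowers $\Phi$ by exactly $D$. Hence

$$\Phi(t)=-\ln Z(\beta_0)+\int_0^tE\,d\beta-\sum_{t_k\le t}D(t_k).\tag{12}$$

For $b<\beta$, the Gibbs inequality $S\le bE+\ln Z(b)$ and (12) give

$$E\le\Psi_b:=\frac{\Phi+\ln Z(b)}{\beta-b},\qquad d\Psi_b\le\frac{E-\Psi_b}{\beta-b}\,d\beta\le0.\tag{13}$$

Let $t_*$ be the time at which $T=T_*=1/\beta_*$. Taking $b=\beta_0/2$ gives $E\le CN$ and $\Phi\ge-CN$. Averaging (12) over the Poisson times then yields

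$$\nu\int_0^{t_*}\mathbb ED(t)\,dt\le CN\beta_*.\tag{14}$$

*Local stationarity.* Let $\rho$ be the law of $q$, averaged over a window that ends at temperature $T$. Let $w(q)$ be a Lipschitz vector field supported in $\{\mathcal H\le C_2N+1\}$, with $|w|,|\nabla w|\le1$. For $F=w\cdot P$,

$$\frac d{dt}\mathbb EF=\mathbb E\big[\{F,H\}-\nu F\big].$$

Under $\mu_t'$ the momenta are Maxwellian, so the mean of the right-hand observable is that of $T\pi^{-1}\nabla\cdot(\pi w)$, evaluated at the current temperature.

This observable is bounded by $N^C(1+H)$. The squared Hellinger distance between $\mu_{t-}$ and $\mu_t'$ is at most $D$. By Cauchy–Schwarz and (11), the two means differ by at most $N^C\sqrt D$. The temperature changes by $O(\gamma^{1/2})$ within the window. Integrating over the window and using (14), we obtain

$$\Big|\int\pi^{-1}\nabla\cdot(\pi w)\,d\rho\Big|\le N^C\gamma^{1/4}.\tag{15}$$

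The same comparison shows that the averaged kinetic energy equals its Maxwellian value up to $N^C\gamma^{1/4}$.

*Smoothing.* Let $\chi$ be a smooth even probability density supported in a ball of radius $N^{-C}$, with $\int|\nabla\chi|\le N^C$. Choose the radius so that, near $\Omega$, both $\mathcal H$ and $\ln\pi$ vary by at most $N^{-2}$ across the ball. Put $f=\chi*(\rho/\pi)$ near $\Omega$.

For a measurable vector field $u$ supported in $\Omega$ with $|u|\le1$, the field $w=\pi^{-1}\chi*(\pi u)$ has Lipschitz norm at most $N^C$. For this $w$, the integral in (15) equals $-\int u\cdot\nabla f\,\pi$. Hence

$$\int_\Omega|\nabla f|\,\pi\le N^C\gamma^{1/4}.\tag{16}$$

On $\Omega$, the densities $f\pi$ and $\chi*\rho$ agree up to a factor $1+O(N^{-2})$. Since $\gamma\le e^{-\lambda/\kappa}$, we can now fix $\kappa$ so small that (2), (11) and (16) give

$$\rho(\mathcal H>\epsilon N+1)\le Ce^{-\lambda}.\tag{17}$$

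By (11), the mean of $\mathcal H$ under $\rho$ is at most $C\epsilon N$. Adding the kinetic energy proves Theorem 1. ∎

### B. Zero Temperature

#### 1. Upper bound on the residual enthalpy

**Theorem 2.** *For every $\gamma\le N^{-1/\kappa}$,*

$$\delta H(\gamma)\le\begin{cases}C\lambda^{-1/3}(\ln\lambda)^{5/3}&\text{at constant volume,}\\[2pt] C\lambda^{-1/6}(\ln\lambda)^{1/3}&\text{at constant pressure.}\end{cases}$$

*Proof.* By (13) with $b=\beta_0/2$, the mean of $H$ after time $t_*$ never exceeds $\mathbb E\Psi_b(t_*)$. The final relaxation does not raise $\mathcal H$. Within a window, $d\beta/dt$ varies by a bounded factor. So (12) and Theorem 1 give

$$\delta H\le\frac C{\beta_*}\Big(1+\int_{\beta_0}^{\beta_*}\epsilon\,d\beta\Big).$$

This is at most $CT_*\ln^2\lambda$ at constant volume, and at most $C(T_*\ln\lambda)^{1/2}$ at constant pressure. ∎

#### 2. Mixtures that attain the exponent 1/3

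**Theorem 3.** *There are a density, a constant $C_4$, and a one-parameter family of smooth potentials obeying (1) with common constants, such that the following holds at constant volume. For every large even $N$, take equal numbers of A and B particles and $\ln(1/\gamma)=C_4N\ln N$. Then some member of the family has*

$$\delta H(\gamma)\ge\frac1{2N^{1/3}\ln N}\ge c\,(\ln1/\gamma)^{-1/3}(\ln\ln1/\gamma)^{-2/3}.$$

The idea is that entropy favors a gas of AB dimers until it is too cold to nucleate a slightly more stable crystal of A.

*The potentials.* Fix a small $\sigma>0$ and let $0\le\zeta\le1$. The potentials are proportional to $r^{-12}$ near zero, vanish for $r\ge3$, and depend smoothly on $\zeta$. A pair *clashes* if it is

- an AA pair with $r\le1-\sigma$;
- an AB pair with $r\le0.09$ or $0.12\le r\le2$;
- a BB pair with $r\le1$.

Each clash has energy at least a large constant $\phi_0$. Otherwise we require:

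- $\phi_{AA}(1)=-1$, $\phi_{AA}\ge-1+(r-1)^2$ for $|r-1|\le\sigma$, and $\phi_{AA}=0$ for $r\ge1+\sigma$;
- $\phi_{AB}\ge-6+\zeta$, with equality on $[0.10,0.11]$, and $\phi_{AB}\ge0$ for $r\ge2$;
- $\phi_{BB}\ge0$.

The density is a small constant. Put $n=N/2$. Isolated dimers have energy $U_d=(-6+\zeta)n$.

*Step 1: the barrier.* Any two particles in a cube of side $0.05$ clash. Counting in such cubes shows that the number of attractive pairs involving a clashing particle is at most $C$ times the number of clashes. For large $\phi_0$, deleting all clashing particles therefore lowers $U$ by at least half the total clash energy.

Among the remaining particles, an A within distance $0.12$ of a B has exactly one such partner and no *bond*, meaning no other A within distance $1+\sigma$. Let $m$ be the number of the other remaining A particles, which we call unpaired. For small $\sigma$ each has at most 12 bonds, by the kissing-number theorem [17] and compactness. Define

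$$Y=\#\{\text{clashes}\}+\sum_{i\ \rm unpaired}\Big(6+\frac12\sum_{j\ \rm bonded\ to\ }{}_{\!i}\,\phi_{AA}(r_{ij})\Big).$$

Then

$$U\ge U_d-\zeta m+Y.\tag{18}$$

We claim that $Y\ge cm^{2/3}$, an estimate of the type known for contact numbers [18]. Twelve disjoint spherical caps of radius $30^\circ$ do not fit in a cap of radius $120^\circ$, because $12(1-\cos30^\circ)>3/2$. So a particle with 12 bonds has, in every direction, a bond with component at least $c$.

Tile the box with cubes of large fixed side. At least $cm$ of them, and at most half, contain an unpaired particle. By the isoperimetric inequality, at least $cm^{2/3}$ occupied cubes adjoin empty ones. From such a cube, follow bonds toward the center of the empty neighbor. Within a bounded distance this must stop at a particle with fewer than 12 bonds, which contributes at least $1/2$ to $Y$. The claim follows.

The difference $U_d-U_0$ is continuous in $\zeta$ and vanishes at $\zeta=0$ by (18). An fcc cluster of all the A particles shows that it is at least $\zeta n-Cn^{2/3}$. We can therefore choose $\zeta\le CN^{-1/3}$ so that

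$$U_d-U_0=\Delta:=N^{2/3}/\ln N.$$

For a small constant $\theta$, (18) now gives

$$U\ge U_d\ \ \text{if }m\le2\theta n,\qquad U\ge U_d+\Gamma\ \ \text{if }\theta n\le m\le2\theta n,\qquad\Gamma=cN^{2/3}.$$

Clashing is a closed condition, so a small perturbation changes $m$ by at most twice the number of clashes. Where $U<U_d+\Gamma$, this number is $O(N^{2/3})$. Hence no continuous path with $U<U_d+\Gamma$ leaves the set $\{m<\theta n\}$.

*Step 2: equilibrium down to $T_*$.* Here $\lambda=N$. In a given window put $G'=\min(\epsilon N,C_1N)+2$, which exceeds $N^{2/3}$. By (11) and (17), $\chi*\rho$ gives mass $1-O(e^{-N})$ to $\Omega_0=\{\mathcal H\le G'\}$.

Any two points of $\Omega_0$ are connected within $\{\mathcal H\le CG'\}$. Indeed, on $\Omega_0$ the total clash energy is $O(G')$, so $r_i^{-12}\le CG'$ and each hop costs $O(G')$. The low density leaves many isolated empty sites, and we proceed as follows.

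1. Move the clashing particles and the B particles without partners to isolated sites. This costs $O(G')$ in total.
2. Turn the isolated A particles into isolated dimers. Do the same with the unpaired A particles, in order of height. At any moment this has cost at most $\zeta n+CL^2=O(G')$, since only bonds crossing two planes are miscounted.
3. Isolate the remaining dimers one at a time.

Any two labelled arrangements of isolated dimers are connected by moving a bounded number of particles at a time. This proves the connectivity.

Cover configuration space by $e^{O(N\ln N)}$ cubes of side about $N^{-3}$. Chain the $L^1$ Poincaré inequality through adjacent cubes along these paths, on which $\pi$ varies by at most $e^{C\beta G'}\le e^{CN\ln N}$. Use (16), which holds for any fixed $C_2$. For some constant $\bar f$ and large $C_4$,

$$\int_{\Omega_0}|f-\bar f|\,\pi\le e^{CN\ln N}\gamma^{1/4}\le e^{-N}.$$

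Thus $\chi*\rho$ is within $O(N^{-2})$ in total variation of the Gibbs measure conditioned on $\Omega_0$. This conditioning lowers the mean energy. So the window average of $\mathbb EH$ exceeds its equilibrium value $-\partial_\beta\ln Z$ by at most $C$, and (12) gives

$$\mathbb E\Phi(t_*)\le-\ln Z(\beta_*)+C\beta_*.\tag{19}$$

*Step 3: the dimer gas survives.* Let $\beta_1=C_5N^{1/3}\ln N$, reached at time $t_1>t_*$. Let $\pi_1$ be the normalized Gibbs measure at $\beta_1$. The dimer well is flat, so isolated dimers fill a fraction $e^{-O(N)}$ of configuration space. Also $\beta_1\Delta=O(N)$. Hence

$$\ln Z(\beta)=-\tfrac32N\ln\beta+O(N)\qquad(\beta_*/2\le\beta\le\beta_1).$$

Take $b=\beta_*/2$ in (13). By (19), $\mathbb E\Psi_b(t_1)\le CN/\beta_*$. By convexity, the relative entropy of the law at time $t_1$ with respect to $\pi_1$ is then at most

$$\mathbb E\Phi(t_1)+\ln Z(\beta_1)\le CN\beta_1/\beta_*=O\big(N(\ln N)^{2/3}\big).$$

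Apart from a mass $o(1)$, this law is therefore bounded by $e^Q\pi_1$, where $Q=N(\ln N)^{5/6}$.

Relative to the uniform distribution, the configurational density of $\pi_1$ is at most $e^{CN-\beta_1\mathcal H}$. So $\mathcal H>N^{3/4}$ has $\pi_1$-probability at most $e^{-N^{13/12}}$.

If instead $\mathcal H\le N^{3/4}$ and $m\ge\theta n$, then $Y=O(N^{3/4})$. All but $o(N)$ unpaired particles then have 12 bonds with $|r-1|\le N^{-1/10}$, so there are $cN$ disjoint bonds of this kind. Under the uniform distribution this has probability at most

$$2^NN^{cN}(CN^{-11/10})^{cN}\le e^{-c'N\ln N}.$$

Since $Q=o(N\ln N)$, we have $m<\theta n$ at time $t_1$ with probability $1-o(1)$.

*Step 4: freezing.* Follow the part of the law that is bounded by $e^Q\pi_1$. Discard a trajectory as soon as $H\ge H_1:=\Delta+\Gamma$. On $\{H<H_1\}$ the function

$$e^QZ(\beta_1)^{-1}e^{-\beta_1H_1-\beta(H-H_1)}$$

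increases with $\beta$, so it bounds the surviving density at all later times. The mass discarded initially, and at each collision, is therefore at most

$$e^Q\pi_1(H\ge H_1)\le e^{Q+CN-\beta_1\Gamma/2}.$$

The expected number of collisions is at most $\nu T_0/\gamma$. For $C_5$ large compared with $C_4$, the total discarded mass is $o(1)$.

With probability $1-o(1)$, then, $U<U_d+\Gamma$ during the rest of the cooling and the final relaxation. By Step 1, the final configuration has $m<\theta n$ and $U\ge U_0+\Delta$. This proves Theorem 3. ∎

## IV. Summary and Conclusions

We have bounded the cooling-rate dependence of a Lennard-Jones mixture during the cooling and in the final state. At constant volume, a cooling time

$$\max\{N^{1/\kappa},\ \exp(\varepsilon^{-3-o(1)})\}$$

brings the energy within $\varepsilon$ per particle of the ground state, provided $N\ge\varepsilon^{-3-o(1)}$. At constant pressure the exponent 3 is replaced by 6.

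This constrains the fits of Ref. [1]. If either fit describes large systems in the range of Theorem 2, then $H_f^0$ must be the true ground-state enthalpy. In the logarithmic fit one must also have $b_2\le-1/6$ at constant pressure and $b_2\le-1/3$ at constant volume.

At constant volume, Theorems 2 and 3 determine the worst case. Take the supremum over potentials obeying (1) with suitable fixed constants, and over sizes with $N^{1/\kappa}\le1/\gamma\le N^{C_4N}$. The residual energy per particle is then

$$(\ln1/\gamma)^{-1/3+o(1)}.$$

In particular, no power of $\gamma$ bounds it.

Several questions remain open.

- The lower bound uses a tailored mixture and a particular relation between $N$ and $\gamma$. It does not decide whether the Kob–Andersen mixture itself relaxes faster than logarithmically, for instance by crystallizing.
- We do not know whether the constant-pressure exponent $1/6$ is optimal.
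- The limit $N\to\infty$ at fixed $\gamma$ is not covered.
- The constants are not optimized, so the theorems describe the asymptotic regime and give no numerical predictions at presently simulated rates.
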